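# Scheduling with Communication Delay Beyond the Lepere–Rapine Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

We study makespan minimization for precedence-constrained unit jobs on identical machines, when sending a result between machines takes $\rho$ time units and jobs may be duplicated. The best known approximation ratio is $O(\ln\rho/\ln\ln\rho)$, due to Lepere and Rapine [STACS 2002]. We lower the exponent of the logarithm in three settings. Up to powers of $\ln\ln\rho$, our randomized polynomial-time algorithms achieve ratio $O(\ln^{4/5}\rho)$ when the optimum is $\Theta(\rho)$, and ratio $O(\ln^{14/15}\rho)$, on any number of machines, when every job has $O(\rho)$ ancestors. On arbitrary graphs, they come within $O(\ln^{4/5}\rho)$ of every schedule that makes polylogarithmically many copies of each job. The main tool is an entropy certificate showing that small sets of jobs cannot share their ancestors efficiently.

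## 1 Introduction

When a computation is spread over several machines, a machine that needs a remote result can wait for it or recompute it. Waiting lengthens the critical path, and recomputing adds load. Lepere and Rapine [LR02] balanced the two with a greedy rule, and Liu, Purohit, Svitkina, Vee and Wang [LPSVW22] implemented that rule in near-linear time. To our knowledge, its guarantee has not been improved since 2002. This leads to the following question:

> *Can a polynomial-time algorithm decide what to recompute substantially better than the greedy rule does?*

The problem is $P\mid \text{duplication},\text{prec},p_j=1,c\mid C_{\max}$. We are given a directed acyclic graph of $n$ unit jobs, $M$ identical machines, and a delay $\rho$. The Lepere–Rapine algorithm has makespan $O(\ln\rho/\ln\ln\rho)\cdot(\mathsf{OPT}+\rho)$. As in earlier work, we call such a bound an approximation ratio, under the convention $\mathsf{OPT}\ge\rho$.

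Their algorithm cuts the input into *small graphs*, in which each job has $O(\rho)$ ancestors. The cutting loses only a constant, and the logarithmic factor arises in scheduling each small graph. Our first result improves the ratio for these graphs, and for all graphs that are not much deeper. Let $\mathsf{OPT}_\infty\le \mathsf{OPT}$ be the optimum on unboundedly many machines.

**Theorem 1.** *Let $T=\lceil \mathsf{OPT}/\rho\rceil$ and $T_\infty=\lceil \mathsf{OPT}_\infty/\rho\rceil$. There is a randomized polynomial-time algorithm that, with high probability, finds a schedule of makespan $O(\alpha)\cdot(\mathsf{OPT}+\rho)$, where*
$$\alpha=\min\Big\{\,T^2(\ln\rho)^{4/5}(\ln\ln\rho)^4,\ \ T_\infty^{2/3}(\ln\rho)^{14/15}(\ln\ln\rho)^{4/3}\Big\}.$$

This beats Lepere–Rapine by a power of $\ln\rho$ whenever $T_\infty\le(\ln\rho)^{1/10-\varepsilon}$, whatever the number of machines.

Our second result places no restriction on the graph. Let $\mathsf{OPT}_D$ be the least makespan of a schedule with at most $D$ copies of each job. In particular, $\mathsf{OPT}_1$ is the optimum without duplication.

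**Theorem 2.** *There is a randomized polynomial-time algorithm that, given any instance and any $D\ge1$, finds with high probability a schedule of makespan*
$$O\big((\ln\rho)^{4/5}\cdot\ln\ln\rho\cdot\ln(3D)\big)\cdot(\mathsf{OPT}_D+\rho).$$
*The schedule may duplicate jobs, but it executes only $O(n)$ copies in total.*

We do not improve the worst-case ratio over all instances. The remaining case consists of deep graphs whose near-optimal schedules all copy some job very many times. Our running time is also far from linear, and we have not optimized constants.

### 1.1 Related Work

With duplication and unboundedly many machines, Papadimitriou and Yannakakis [PY90] gave a 2-approximation. For a bounded number of machines, [LR02] and [LPSVW22] are the closest earlier work. Maiti et al. [MRSSV20] extended the Lepere–Rapine bound to arbitrary job sizes, and to related machines at the cost of a factor $O(\log M)$. They also proved an $\Omega(\sqrt{\log\rho})$ integrality gap for their linear program.

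Without duplication, Davies et al. [DKRTZ20] gave an $O(\log\rho\log M)$-approximation. For non-uniform delays, constant ratios are ruled out under standard assumptions [DKRSTZ22, GRT26].

Several of our tools have precedents outside scheduling. Random walks find small sets of low *edge* expansion when the size bound is relaxed [ABS10, KL12, OT12]. Entropy is used as a potential in cut-matching games [KKOV07, ALLS24]. The telescoping sum in Lemma 4 is the one from correlation rounding [RT12], and the control problem in Lemma 3 is of the type solved by Todorov [Tod06]. Lemma 6 combines Gaussian thresholding, as in orthogonal separators [CMM06], with the expected Gaussian maximum from Rothvoss's proof [Rot16] of the Arora–Rao–Vazirani structure theorem [ARV09].

### 1.2 Technical Contributions

A machine that runs a job without waiting must run *all* of its unfinished ancestors. Sets that keep most of their incoming edges are therefore of no direct use. We need small sets with few ancestors, which is a vertex expansion problem. Three ideas let us find them.

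- **An entropy certificate.** If all small sets have many ancestors, each set may expand in its own direction. We show that one fixed rule for sampling an ancestor increases the entropy of these sets simultaneously.
- **Controlled random walks.** A dynamic program either verifies such a rule or finds a small set on which it fails. Online learning then produces a verified rule or a set with few ancestors.
- **Geometric weights on time.** A verified rule gives a linear inequality satisfied by every schedule. Weighting early stages more heavily makes dependencies on earlier stages negligible in this inequality.

### 1.3 Organization

Section 2 fixes notation and Section 3 outlines the algorithm. Section 4 develops the certificate, which is the main contribution. Section 5 uses it to round a semidefinite relaxation. Section 6 proves both theorems.

## 2 Problem Definition and Preliminaries

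The input is a DAG $G=(V,E)$ with $n$ jobs, a number $M$ of machines, and an integer delay $\rho$. Time is slotted, and a machine runs at most one job per slot. A copy of $v$ may run in slot $t$ if each predecessor of $v$ has run on the same machine before slot $t$, or on another machine before slot $t-\rho$. *With high probability* means with probability at least $1-n^{-c}$ for any desired constant $c$.

We assume that $\rho$ exceeds a sufficiently large constant, since otherwise [LR02] gives a constant ratio. We also assume $\rho\le n$, since otherwise one machine finishes within time $\rho$.

Write $u\preceq v$ if $u=v$ or $G$ has a path from $u$ to $v$. For $X\subseteq S\subseteq V$, let
$$\mathcal A_S(X)=\{u\in S: u\preceq v\text{ for some }v\in X\}.$$
The set $X$ is *closed in $S$* if $\mathcal A_S(X)=X$. A function $f$ on jobs is *non-increasing* if $u\preceq v$ implies $f(u)\ge f(v)$. Entropy $H$ and mutual information $I$ use natural logarithms, and $x_+=\max(x,0)$.

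| Symbol | Value | Role |
|---|---|---|
| $L$ | $\ln\rho$ | entropy of one machine's work between communications |
| $\delta$ | $L^{-1/5}$ | width of a window |
| $b$, $B$ | $L^{3/5}$, $320b$ | logarithm of the overlap tolerated in a window |
| $\kappa$ | $13\delta$ | certified expansion |
| $\eta$ | $L^{-2}$ | ratio of weights of consecutive stages |
| $\sigma$ | $e^{-2b}$ | regularizer |

*Table 1: Table of symbols.*

**Round schedules.** A *round schedule* for $S\subseteq V$ is a sequence of rounds that together execute $S$. A round is a family of sets of size at most $9\rho$, each closed in the part of $S$ not executed in earlier rounds. The *work* is the total size of all the sets.

Round schedules can be concatenated along any ordered partition that respects $\preceq$. Round schedules for sets with no comparable pair between them can share their rounds. A round schedule for $V$ with $k$ rounds and work $\omega$ gives makespan at most
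$$\omega/M+10k\rho. \tag{1}$$
To see this, assign the sets of each round one by one to a least loaded machine, run each set in topological order, and wait $\rho$ slots after the round.

**Plans.** We describe the schedule that we compete against as follows.

**Definition 3.** A *plan* with parameters $(K_s,n_s)_{s=1}^m$, where $K_s\ge1$, is an ordered partition of $V$ into *stages* $V_1,\dots,V_m$ that respects $\preceq$ and has $|V_s|\le n_s$. Each stage has a family of *cells*, which are sets closed in $V_s$ of size at most $\rho$. Each $v\in V_s$ lies in $d(v)$ cells, where $1\le d(v)\le e^{K_s}$.

**Lemma 1.** *A schedule of makespan at most $T\rho$ yields stages $V_1,\dots,V_T$ and cells as in Definition 3, such that $d(v)$ is at most the number of machines running $v$, and $\sum_{v\in V_t}d(v)\le M\rho$ for all $t$.*

*Proof.* Cut time into intervals of $\rho$ slots, and let $V_t$ hold the jobs first executed in interval $t$. Each machine contributes one cell, namely the jobs of $V_t$ that it runs in interval $t$. No copy of a job in $V_t$ can reach another machine within that interval, so this cell is closed in $V_t$. ∎

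## 3 Technical Overview

**Description of Lepere–Rapine.** The algorithm repeatedly removes the jobs that have at most $\rho$ remaining ancestors. It covers each such *slice* by the ancestor sets of its jobs and applies the following rule, which we state for a general family of closed sets.

**Lemma 2 (after [LR02]).** *Let $\mathcal C$ be a family of sets closed in $S$, each of size at most $9\rho$. Suppose their total size is at most $\theta^kN$, where $\theta\ge2$ and $k\ge0$ is an integer. Then $\bigcup\mathcal C$ has a round schedule with $k+1$ rounds and work at most $\theta|\bigcup\mathcal C|+N$.*

*Proof.* In each of the first $k$ rounds, scan the sets. Select a set if at least a $1/\theta$ fraction of its jobs lie in no set already selected. Then delete the executed jobs from all sets. The work is at most $\theta$ per newly executed job, and every set shrinks by a factor of at least $\theta$. In the last round, run all remaining sets. ∎

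Ancestor sets can overlap by a factor of $e^L$, so with $\theta=2$ a slice takes $O(L)$ rounds. By Lemma 1 and induction, the first $t$ slices contain $V_1\cup\dots\cup V_t$, for any schedule on any number of machines. Hence there are at most $T_\infty$ slices, and the makespan is
$$O(n/M+T_\infty L\rho). \tag{2}$$

**Our approach.** We use a relaxation to divide the jobs into *windows*, roughly $L^{1/5}$ consecutive ones per stage. We cover each window by closed sets that overlap by a factor of only $e^{O(b)}$. Lemma 2 then needs $O(b)$ rounds per window, and $L^{1/5}b=L^{4/5}$. There are two obstacles.

**Challenge 1.** *Find a set of jobs that has few ancestors relative to its size, and not many more than $\rho$ ancestors in total, or else refute the fractional solution.*

**Challenge 2.** *Reduce the number of ancestors to $O(\rho)$ while keeping enough of the set.*

Section 4 handles the first. Discarding jobs independently does not solve the second, because a few survivors may retain nearly all the ancestors. Section 5.2 intersects the set with a random closed set instead.

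## 4 Certifying That Ancestor Sets Expand

Throughout this section, $W\subseteq V$ is a set in which each job is comparable to at most $8\rho$ jobs, and $\emptyset\ne U\subseteq W$. We write $\mathcal A$ for $\mathcal A_W$.

A *kernel* $P$ assigns to each $v\in U$ a distribution $P(v,\cdot)$ on $\mathcal A(v)$. Let $\mathcal P$ be the convex set of kernels with $P(v,u)\ge1/(16\rho)$ for all $u\in\mathcal A(v)$. For any kernel, put
$$\gamma(u)=\sigma+\sum_{v\in U}P(v,u),\qquad P^\dagger(u,v)=P(v,u)/\gamma(u).$$
The rows of $P^\dagger$ sum to at most one.

**Definition 4.** The *entropic expansion* of a distribution $q$ on $U$ is
$$\Phi_P(q)=\sum_{v,u}q(v)P(v,u)\ln\frac{q(v)\gamma(u)}{(qP)(u)}=H(qP)-H(q)+\sum_u(qP)(u)\ln\gamma(u).$$
A kernel $P\in\mathcal P$ is a *certificate* for $(W,U)$ if $\Phi_P(q)\ge\kappa$ for every $q$ supported on at most $\rho$ jobs.

The quantity $\Phi_P(q)$ is the relative entropy of $q(v)P(v,u)$ with respect to the sub-probability measure $(qP)(u)P^\dagger(u,v)$, so it is nonnegative. It is concave in $P$, because $x\ln(x/y)$ is jointly convex and both $qP$ and $\gamma$ are affine in $P$.

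### 4.1 Testing a Kernel

**Lemma 3.** *Given $P\in\mathcal P$, we can in polynomial time either verify that $P$ is a certificate, or find a distribution $q$ on $U$ and a set $U_q\subseteq U$ with*
$$\Phi_P(q)\le6L^{1/5},\qquad H(q)\le2L,\qquad q(U_q)\ge\tfrac12,\qquad |U_q|\le\rho e^{240b}.$$

*Proof.* Let $R=\lceil L^{4/5}\rceil$, let $r=3R\kappa+5\le40b$, and let $Q=PP^\dagger$.

A *controlled walk* starts at a job $v_0=z\in U$. In step $i=1,\dots,R$ it draws $u_i\sim P(v_{i-1},\cdot)$ and then $v_i\sim\pi_i(u_i,\cdot)$. Here $\pi_i(u,\cdot)$ is a distribution of our choice on the descendants of $u$ in $U$. Let $q_i$ be the law of $v_i$, and define
$$c_i=\mathbb E\ln\frac{\pi_i(u_i,v_i)}{P^\dagger(u_i,v_i)}\ge0,\qquad o_i=\mathbb E\Big(\ln\frac1{\rho\,Q^i(z,v_i)}\Big)_+ .$$
Only jobs $v$ with $Q^i(z,v)>0$ can occur as $v_i$, so $o_i$ is finite. The *cost* of the walk is
$$\sum_{i=1}^Rc_i+o_R+\frac1R\sum_{i=0}^{R-1}o_i.$$

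For each $z$, a cheapest walk can be found by backward induction. Indeed, for any cost-to-go $f$,
$$\min_\pi\sum_v\pi(v)\Big(f(v)+\ln\frac{\pi(v)}{P^\dagger(u,v)}\Big)=-\ln\sum_vP^\dagger(u,v)e^{-f(v)},$$
and the minimum is attained at $\pi(v)\propto P^\dagger(u,v)e^{-f(v)}$.

*If $P$ is not a certificate, some walk costs at most $r-1$.* Let $q^*$ have support of size at most $\rho$ and $\Phi_P(q^*)<\kappa$. Use the control $\pi_i(u,v)=q^*(v)P(v,u)/(q^*P)(u)$. If $z\sim q^*$, the walk is stationary, and each $c_i$ has mean $\Phi_P(q^*)$ over $z$. So some $z$ in the support of $q^*$ has $\sum_ic_i\le R\kappa$. Fix this $z$.

The log-sum inequality, applied to the paths of length $i$, gives
$$\mathbb E\ln\frac{q_i(v_i)}{Q^i(z,v_i)}\le c_1+\dots+c_i\le R\kappa.$$
The walk stays in the support of $q^*$. Using $(\ln x)_+\le x$ twice, we obtain
$$o_i\le\mathbb E\ln\frac{q_i(v_i)}{Q^i(z,v_i)}+\mathbb E\Big(\ln\frac{Q^i(z,v_i)}{q_i(v_i)}\Big)_++\mathbb E\Big(\ln\frac1{\rho\, q_i(v_i)}\Big)_+\le R\kappa+2.$$
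The cost is therefore at most $3R\kappa+4$.

*A walk of cost at most $r$ yields $q$.* The joint law of $(u_i,v_i)$ is $(q_{i-1}P)(u)\pi_i(u,v)$. Its relative entropy with respect to $q_i(v)P(v,u)$ is nonnegative. Expanding this inequality gives
$$H(q_i)\ge H(q_{i-1})+\Phi_P(q_{i-1})-c_i.$$
Since $Q^i(z,\cdot)$ has mass at most one, we also have
$$H(q_i)\le\mathbb E\ln\frac1{Q^i(z,v_i)}\le L+o_i.$$
Consequently,
$$\sum_{i<R}\Phi_P(q_i)\le H(q_R)+\sum_ic_i\le L+r\le2L.$$

By Markov's inequality, some $i<R$ has both $\Phi_P(q_i)\le6L/R$ and $o_i\le3r$. Take $q=q_i$ and $U_q=\{v:Q^i(z,v)\ge e^{-6r}/\rho\}$. Then $H(q)\le L+3r\le2L$ and $|U_q|\le\rho e^{6r}$. Another application of Markov's inequality gives $q(U_q)\ge1/2$. ∎

### 4.2 Combining Kernels

The next lemma replaces kernels tailored to individual distributions by a single kernel.

**Lemma 4.** *Let $q_1,\dots,q_J$ be distributions on $U$ of entropy at most $2L$. Suppose there are kernels $\Pi_j$ with $H(q_j\Pi_j)-H(q_j)\ge\Gamma$ for all $j$. Then there is a kernel $P$ such that, for every integer $t\ge1$,*
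$$\Gamma\le t\bar\Phi+\frac{2L}t+\ln\frac1\sigma,\qquad\text{where }\ \bar\Phi=\frac1J\sum_j\Phi_P(q_j).$$

*Proof.* Draw $z_0$ uniformly from $\{1,\dots,J\}$, then $v\sim q_{z_0}$, and then $u\sim\Pi_{z_0}(v,\cdot)$. Let $P$ be the conditional law of $u$ given $v$, chosen arbitrarily on jobs of probability zero. Given $(z_0,v,u)$, draw $z_1,\dots,z_t$ independently from the conditional law of $z_0$ given $v$.

Fix $1\le i\le t$ and put $Z=(z_1,\dots,z_i)$. Since $Z$ and $u$ are independent given $v$,
$$H(u\mid Z)-H(v\mid Z)=H(u)-H(v)+I(v;Z\mid u). \tag{3}$$
Conditioned on $z_1=j$, the pair $(v,u)$ has law $q_j(v)P(v,u)$. So (3) with $i=1$ gives
$$\bar\Phi=\Phi_P(\bar q)+I(v;z_1\mid u),$$
where $\bar q$ is the law of $v$. Both terms are nonnegative.

The coordinates of $Z$ are independent given $(v,u)$, so $I(v;Z\mid u)\le i\,I(v;z_1\mid u)$. Also, $\gamma\ge\sigma$ gives $H(u)-H(v)\le\Phi_P(\bar q)+\ln(1/\sigma)$. Hence
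$$H(u\mid Z)-H(v\mid Z)\le t\bar\Phi+\ln(1/\sigma). \tag{4}$$

On the other hand,
$$\begin{aligned}H(u\mid z_0,Z)-H(v\mid z_0,Z)&=H(u\mid v,z_0,Z)-H(v\mid u,z_0,Z)\\&\ge H(u\mid v,z_0)-H(v\mid u,z_0)\\&=H(u\mid z_0)-H(v\mid z_0)\ \ge\ \Gamma.\end{aligned}$$
Together with $H(u\mid z_0,Z)\le H(u\mid Z)$ and (4), this gives
$$\Gamma\le t\bar\Phi+\ln(1/\sigma)+\big[H(v\mid z_1,\dots,z_i)-H(v\mid z_0,\dots,z_i)\big].$$
The variables $z_0,\dots,z_t$ are exchangeable given $v$. So the bracketed terms telescope over $i=1,\dots,t$, and their sum is at most $H(v\mid z_1)\le2L$. One of them is at most $2L/t$. ∎

### 4.3 Finding a Certificate or a Set with Few Ancestors

**Lemma 5.** *In polynomial time we can find either a certificate for $(W,U)$, or a nonempty set $X\subseteq U$ with $|\mathcal A(X)|\le e^B\min\{|X|,\rho\}$.*

*Proof.* We use online projected gradient ascent [Zin03]. Consider any $J$ concave differentiable rewards, possibly chosen adaptively, with gradient norms at most $g_0$ on a compact convex set of diameter $\Delta$. The average reward of this method is within $O(g_0\Delta/\sqrt J)$ of that of the best fixed point.

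Run it on $\mathcal P$, and let $k=\lceil e^{70b}\rceil$. In iteration $j$, apply Lemma 3 to the current kernel. Stop if that kernel is a certificate. Otherwise we obtain $q_j$ and $U_{q_j}$. By Hall's theorem, one matching computation finds either

- a set $X\subseteq U_{q_j}$ with $|\mathcal A(X)|<k|X|$, or
- pairwise disjoint sets of $k$ ancestors, one for each $v\in U_{q_j}$.

In the first case, return $X$. It satisfies the claim because $|X|\le\rho e^{240b}$. In the second case, continue with the reward $P\mapsto\Phi_P(q_j)$.

The partial derivative of this reward in $P(v,u)$ is
$$q_j(v)\Big(\ln\frac{\gamma(u)}{(q_jP)(u)}-1\Big)+\frac{(q_jP)(u)}{\gamma(u)},$$
or zero if $u$ has no descendant in the support of $q_j$. It is $O(L)$ in absolute value, because
$$q_j(v)/(16\rho)\le(q_jP)(u)\le\gamma(u)\le8\rho+1.$$
So the average regret is at most one after some $J=\mathrm{poly}(n)$ iterations.

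Suppose that we have not stopped by then. Every $P\in\mathcal P$ then has $\bar\Phi\le6L^{1/5}+1$. Averaging an arbitrary kernel with the uniform kernel gives a member of $\mathcal P$. By concavity and nonnegativity, every kernel therefore has $\bar\Phi\le14L^{1/5}$.

Let $\Pi_j$ send each $v\in U_{q_j}$ to a uniformly random one of its $k$ private ancestors, and every other job to itself. Each job has at most two preimages. So for $v\sim q_j$ and $u\sim\Pi_j(v,\cdot)$,
$$H(u)-H(v)=H(u\mid v)-H(v\mid u)\ge\tfrac12\ln k-\ln2>32b.$$
But Lemma 4 with $t=\lceil L^{2/5}\rceil$ bounds this gain by $28b+2b+2b=32b$. This is a contradiction. ∎

## 5 Scheduling Windows

### 5.1 The Relaxation

Fix the parameters of a plan. The variables are numbers $y_s(v)$ and $w_s(v)$, and symmetric matrices $\Lambda_s$ indexed by jobs. Write $p_s=y_s-y_{s-1}$. For all stages $s$ and jobs $v$, we impose the following constraints.

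**(R1)** $0=y_0(v)\le\dots\le y_m(v)=1$, each $y_s$ is non-increasing, and $\sum_vp_s(v)\le n_s$.

**(R2)** $\Lambda_s$ is positive semidefinite and entrywise nonnegative, $\Lambda_s(v,v)=p_s(v)$, and $\sum_u\Lambda_s(u,v)\le\rho\,p_s(v)$.

**(R3)** $0\le w_s(v)\le(K_s+2)y_s(v)$, and for all $u\preceq v$,
$$p_s(u)+p_s(v)-2\Lambda_s(u,v)\le2\big(w_s(u)-w_s(v)\big).$$

**(R4)** $\rho\,p_s(v)\le\sum_{u\in A}y_{s-1}(u)$ for every set $A$ of $2\rho$ ancestors of $v$.

**(R5)** For every pair $(W,U)$ as in Section 4 and every certificate $P$ for it,
$$\kappa\sum_{v\in U}p_s(v)\le\sum_{v\in U,\,u\in W}P(v,u)\big(w_s(u)-w_s(v)+3L\,y_{s-1}(u)\big)+\sigma\sum_{u\in W}p_s(u).$$

Constraints (R1)–(R4) can be separated in polynomial time, the last by sorting. By (R2) and (R3), each $w_s$ is non-increasing. We generate constraints (R5) only when rounding fails.

**Proposition 5.** *Every plan gives a solution of (R1)–(R5).*

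*Proof.* Let $y_s$ be the indicator of $V_1\cup\dots\cup V_s$. Let $w_s(v)$ equal $K_s+2$ on earlier stages, $1+\ln d(v)$ on $V_s$, and $0$ on later stages. Order the cells of stage $s$ randomly, and assign each job of $V_s$ to its first cell, as in min-hashing. Let $\Lambda_s(u,v)$ be the probability that $u$ and $v$ are assigned to the same cell of stage $s$.

Constraints (R1) and (R2) are immediate. Constraint (R4) holds because a job of $V_s$ has at most $\rho$ ancestors in $V_s$.

For (R3), suppose first that $u\preceq v$ both lie in $V_s$. Every cell containing $v$ contains $u$, so
$$\Lambda_s(u,v)=\frac{d(v)}{d(u)}\ge1-\ln\frac{d(u)}{d(v)}.$$
If exactly one of the two jobs lies in $V_s$, the left side of (R3) is one and $w_s(u)-w_s(v)\ge1$. If neither does, the left side is zero and the right side is nonnegative.

For (R5), take a cell $C$ of stage $s$. Let $f(v)=1/d(v)$ on $C\cap U$, and $f=0$ elsewhere. Applying the certificate to the normalization of $f$ gives
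$$\kappa\sum_vf(v)\le\sum_{v,u}f(v)P(v,u)\ln\frac{f(v)\gamma(u)}{(fP)(u)}.$$
In each nonzero term, $u$ lies in an earlier stage or in $C$. In the first case the logarithm is at most $\ln(16\rho(8\rho+1))\le3L$. In the second case, $\ln x\le x-1$ bounds it by
$$\ln\frac{d(u)}{d(v)}-1+\frac{\gamma(u)}{d(u)\,(fP)(u)}.$$

Now sum over the cells. Each job $v\in V_s$ lies in $d(v)$ of them, so
$$\kappa|U\cap V_s|\le\sum_{\substack{v\in U\cap V_s\\u\in W\cap V_s}}P(v,u)\big(w_s(u)-w_s(v)-1\big)+\sum_{u\in W\cap V_s}\gamma(u)+3L\sum_{v,u}P(v,u)y_{s-1}(u).$$
Expand $\gamma(u)=\sigma+\sum_vP(v,u)$. The terms with $v\in V_s$ cancel the terms $-1$. In the others, $v$ belongs to a later stage, so $1\le w_s(u)-w_s(v)$. All remaining differences $w_s(u)-w_s(v)$ in (R5) are nonnegative. This proves (R5). ∎

### 5.2 Trimming Ancestor Sets

**Definition 6.** A *block* is a set $S'$ of jobs with unit vectors $x_v$, $v\in S'$, such that:

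- $\|x_u-x_v\|\le1/60$ whenever $u\preceq v$;
- each $v$ has at most $8\rho$ *near* jobs, meaning jobs $u\in S'$ with $\langle x_u,x_v\rangle\ge1/4$.

Comparable jobs are near, so Section 4 applies to every subset of a block.

**Lemma 6.** *Given a block $S'$, we can compute a non-increasing function $\varphi:S'\to[-1,2\sqrt L]$ with the following property. Suppose $\varphi$ varies by at most $\sqrt b$ on $W\subseteq S'$, and a nonempty $X\subseteq W$ has $|\mathcal A_W(X)|\le e^B\rho$. Then we can find $X'\subseteq X$ with*
$$|X'|\ge e^{-13B}|X|\qquad\text{and}\qquad|\mathcal A_W(X')|\le9\rho.$$
*Both computations take polynomial time and succeed with high probability.*

*Proof.* For a standard Gaussian vector $g$, let
$$F(u)=\max\{\langle g,x_v\rangle: v\in S',\ u\preceq v\}.$$
This function is non-increasing for every $g$, and $0\le\mathbb EF(u)\le\sqrt{2\ln(8\rho)}$.

We use Gaussian concentration: an $\ell$-Lipschitz function of $g$ deviates from its mean by more than $a$ with probability at most $2e^{-a^2/(2\ell^2)}$. Let $\varphi$ be the average of $O(\ln n)$ independent samples of $F$. It is non-increasing, and with high probability $|\varphi-\mathbb EF|\le1$ everywhere.

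Given $W$ and $X$, put $\varphi_0=\min_W\varphi$ and $h=80\sqrt b$, so that $h^2=20B$. Draw a fresh $g$ and let
$$Z=\{u\in W:F(u)\ge\varphi_0+h\}.$$
The set $Z$ is closed in $W$.

For $u\in W$, the error $F(u)-\langle g,x_u\rangle-\varphi_0$ is $\frac1{60}$-Lipschitz in $g$. Its mean has absolute value at most $\sqrt b+1\le h/40$. So the error exceeds $h/20$ in absolute value with probability at most $2e^{-h^2}$. As $h$ is large, every $v\in W$ satisfies
$$\Pr[v\in Z]\ge\Pr[\langle g,x_v\rangle\ge1.05h]-2e^{-h^2}\ge e^{-0.6h^2}=e^{-12B}.$$
If $u\in W$ is not near $v$, then $\|x_u+x_v\|^2\le5/2$, and
$$\Pr[u,v\in Z]\le\Pr[\langle g,x_u+x_v\rangle\ge1.9h]+4e^{-h^2}\le e^{-0.7h^2}=e^{-14B}.$$

If $|\mathcal A_W(X)\cap Z|>9\rho$, then more than $\rho$ of these jobs are not near $v$. By Markov's inequality,
$$\Pr\big[v\in Z\text{ and }|\mathcal A_W(X)\cap Z|>9\rho\big]\le e^{B}\cdot e^{-14B}.$$

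Let $X'=X\cap Z$ if $|\mathcal A_W(X)\cap Z|\le9\rho$, and let $X'=\emptyset$ otherwise. Since $Z$ is closed, $|\mathcal A_W(X')|\le9\rho$. Moreover, $\mathbb E|X'|\ge\frac12e^{-12B}|X|$. Hence $|X'|\ge e^{-13B}|X|$ with probability at least $e^{-13B}=\rho^{-o(1)}$, and polynomially many trials suffice. ∎

### 5.3 The Rounding Algorithm

Take a solution of (R1)–(R4) and coefficients $\lambda_s\ge0$. Define
$$y=\sum_s\lambda_sy_s,\quad y^-=\sum_s\lambda_sy_{s-1},\quad p=y-y^-,\quad w=\sum_s\lambda_sw_s,\quad\Lambda=\sum_s\lambda_s\Lambda_s,$$
and let $K=\max\{K_s:\lambda_s>0\}$.

**Lemma 7.** *Let $S\subseteq V$, $\tau\ge1$ and $\theta\ge2$. Suppose that on $S$ we have $y>0$, $y^-\le\eta y$, and $\max y/\min y\le e^\tau$. In polynomial time, with high probability, we can find either a violated constraint (R5), or a round schedule for $S$ with work $O(\theta|S|)$ and*
$$O\big(\tau K\,(L^{3/5}+L^{4/5}/\ln\theta)\big)$$
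*rounds.*

*Proof.* We divide $S$ into blocks, divide the blocks into windows, and schedule each window.

*Blocks.* Group the jobs by the power of two $Y$ for which $y(v)\in(Y/2,Y]$. Subdivide each group by $\lfloor10^6w(v)/Y\rfloor$. By (R3), there are $O(\tau K)$ parts. Since $y$ and $w$ are non-increasing, the decreasing lexicographic order of the parts respects $\preceq$.

Let $\xi_v$ be vectors with Gram matrix $\Lambda$, and put $x_v=\xi_v/\|\xi_v\|$. Within a part, $\|\xi_v\|^2=p(v)\in[Y/4,Y]$. For $u\preceq v$ in that part, (R3) gives $\|\xi_u-\xi_v\|^2\le2\cdot10^{-6}Y$, so
$$\|x_u-x_v\|\le2\|\xi_u-\xi_v\|/\|\xi_v\|\le1/60.$$
If $u$ is near $v$, then $\Lambda(u,v)\ge p(v)/8$. By (R2), at most $8\rho$ jobs are near $v$. Thus each part is a block.

*Windows.* In each block, compute $\varphi$ by Lemma 6. A *window* is a class of jobs that share the pair
$$\big(\lfloor w(v)/(\delta Y)\rfloor,\ \lfloor\varphi(v)/\sqrt b\rfloor\big).$$
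Both coordinates are non-increasing. We can therefore process windows by decreasing coordinate sum, and windows with equal sums can share their rounds. The sum takes $O(1/\delta+\sqrt{L/b})=O(L^{1/5})$ values in a block. It remains to schedule a window $W_0$ with work $O(\theta|W_0|)$ in $O(L/b+b/\ln\theta)$ rounds.

> **Algorithm 1: ScheduleWindow$(W_0)$**
>
> 1. For $i=0,1,\dots$, as long as $|W_i|>|W_0|/(8\rho)$:
>    1. Set $U\leftarrow W_i$ and $\mathcal C\leftarrow\emptyset$.
>    2. While $|U|\ge e^{-b}|W_i|$, apply Lemma 5 to $(W_i,U)$. If it returns a certificate, output the certificate and stop. Otherwise trim its set $X$ to $X'$ by Lemma 6, add $\mathcal A_{W_i}(X')$ to $\mathcal C$, and remove $\mathcal A_{W_i}(X')$ from $U$.
>    3. Schedule $\bigcup\mathcal C$ by Lemma 2, and set $W_{i+1}\leftarrow U$.
> 2. In one last round, run the remaining ancestor set of every remaining job.

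*A certificate gives a violated constraint.* Sum its constraints (R5) with the coefficients $\lambda_s$. The left side is at least $\kappa|U|Y/4=\frac{13}4\delta|U|Y$. The right side is at most
$$|U|(\delta Y+3L\eta Y)+\sigma|W_i|Y\le3\delta|U|Y,$$
because $|W_i|\le e^b|U|$. So one of these constraints is violated.

*Rounds and work.* Within iteration $i$, the sets $X'$ are nonempty and disjoint, and $|\mathcal A_{W_i}(X')|\le e^{14B}|X'|$. So $\mathcal C$ has total size at most
$$e^{14B}|W_i|\le e^{14B-ib}|W_0|.$$
Apply Lemma 2 with $N=2^{-i}|W_0|$. We can always take $k=\lceil14B/\ln\theta\rceil$. After a constant number of iterations we can take $k=0$.

There are $O(L/b)$ iterations, so the window takes $O(L/b+b/\ln\theta)$ rounds. The iterations execute disjoint sets of jobs, so their total work is at most $(\theta+2)|W_0|$. The last round adds at most $|W_0|$. ∎

## 6 Scheduling General Graphs

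We choose the parameters of a plan and run the ellipsoid method on (R1)–(R5). Whenever the current point satisfies (R1)–(R4), we try to round it. We obtain either a violated constraint or a round schedule for $V$. Section 6.1 bounds the makespan in the second case, and Section 6.2 shows that this case is reached in polynomial time.

### 6.1 Quality of the Schedule

**Proof of Theorem 2.** Let $m=\lceil\mathsf{OPT}_D/\rho\rceil$. By Lemma 1, there is a plan with $m$ stages, $K_s=\ln(3D)$ and $n_s=n$.

Take $\lambda_s=\eta^s$. Since $y_0=0$,
$$y^-=\eta\sum_{s=1}^{m-1}\eta^sy_s\le\eta y.$$
Since $y_m=1$, we also have $\eta^m\le y\le1$. Apply Lemma 7 with $S=V$, $\tau=2m\ln L$ and $\theta=2$. The work is $O(n)$, and the number of rounds is $O(m\ln L\cdot\ln(3D)\cdot L^{4/5})$. The theorem follows from (1) and $n/M\le\mathsf{OPT}_D$. ∎

For Theorem 1, the optimum may copy some jobs arbitrarily often. Such jobs are few, which lets us use a larger $\theta$ on them.

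**Proof of Theorem 1.** We start with the first bound. If $T>L^{1/10}$, it follows from (2), so assume $T\le L^{1/10}$. Put
$$\ell=\lceil\log_2L^{1/5}\rceil,\qquad m=T(\ell+2),\qquad\tau=m\ln(1/\eta)=O(T\ln^2L),\qquad a_j=2^{j+1}\tau.$$

*The plan.* Apply Lemma 1 to an optimal schedule, and divide each of its stages into classes:

- class $0$ has $\ln d(v)\le a_0$;
- class $j$, for $1\le j\le\ell$, has $a_{j-1}<\ln d(v)\le a_j$;
- class $\ell+1$ has $\ln d(v)>a_\ell$.

Within a stage, $d$ is non-increasing. So listing the classes in decreasing order, and restricting the cells to them, gives a plan with $m$ stages.

For a stage of class $j\le\ell$, set $K_s=a_j$. For class $\ell+1$, set $K_s=\ln(3M)$. For class $0$, set $n_s=n$. For class $j\ge1$, Lemma 1 allows $n_s=M\rho e^{-a_{j-1}}$.

*Partitioning the jobs.* Given a solution of (R1)–(R4), put $v$ in $S_s$ for the least $s$ with $y_s(v)\ge\eta^{m-s}$. The sequence $S_1,\dots,S_m$ respects $\preceq$. On $S_s$,
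$$y_{s-1}<\eta^{m-s+1}\le\eta y_s,\qquad e^{-\tau}\le y_s\le1,\qquad p_s\ge\tfrac12\eta^{m-s}\ge\tfrac12e^{-\tau}. \tag{5}$$
So Lemma 7 applies to $S_s$, with $\lambda_s=1$ and all other coefficients zero.

If stage $s$ has class $j\ge1$, then (R1), (5) and $a_{j-1}\ge2\tau$ give
$$|S_s|\le2e^\tau n_s\le2M\rho\,e^{-a_{j-1}/2}.$$
For these stages we use $\theta=e^{a_{j-1}/2}$, so that $\theta|S_s|=O(M\rho)$.

*Class $0$.* Lemma 7 with $\theta=2$ gives $O(\tau^2L^{4/5})$ rounds and work $O(|S_s|)$.

*Classes $1,\dots,\ell$.* Lemma 7 gives $O(\tau a_jL^{3/5}+\tau L^{4/5})$ rounds and work $O(M\rho)$. Since $a_\ell=O(\tau L^{1/5})$ and $\ell\le\tau$, the rounds sum over $j$ to $O(\tau^2L^{4/5})$.

*Class $\ell+1$.* Every $v\in S_s$ has fewer than $2\rho$ ancestors in $S_s$. Otherwise (R4) would give $p_s(v)\le2\eta^{m-s+1}$, contradicting (5). Apply Lemma 2 to these ancestor sets with $N=|S_s|$. Since $\ln\theta\ge L^{1/5}$, it uses $O(L^{4/5})$ rounds and work $O(M\rho)$.

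Each class occurs $T$ times. In total there are $O(T\tau^2L^{4/5})$ rounds, and the work is $O(n+mM\rho)$. By (1) and $n/M\le T\rho$, the makespan is $O(T^2L^{4/5}\ln^4L)\cdot T\rho$. This is the first bound.

For the second bound, return the better of this schedule and the schedule of (2). The resulting makespan, divided by $T\rho$, is at most a constant times
$$1+\min\Big\{T^2L^{4/5}\ln^4L,\ \frac{T_\infty L}T\Big\}\le1+\big(T^2L^{4/5}\ln^4L\big)^{1/3}\Big(\frac{T_\infty L}T\Big)^{2/3}.$$
The right side is $O(T_\infty^{2/3}L^{14/15}\ln^{4/3}L)$. ∎

### 6.2 Running Time

The only unknown parameter is $\lceil\mathsf{OPT}/\rho\rceil$ in Theorem 1, or $\lceil\mathsf{OPT}_D/\rho\rceil$ in Theorem 2. It is at most $n$. We try every value, stop each run after a polynomial number of ellipsoid steps, and return the best schedule found.

For the correct value, Proposition 5 gives a point satisfying (R1)–(R5). We use the ellipsoid method in its weak form [GLS88], with a tolerance $\varepsilon$ of polynomial bit length that is much smaller than $\eta^m$. If the center violates one of (R1)–(R4) by more than $\varepsilon$, we cut with that constraint. Otherwise we round it.

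Before rounding, we restore exact monotonicity by replacing each value of $y_s$ and $w_s$ by its maximum over descendants. We restore positive semidefiniteness by adding $\varepsilon$ times the identity. These errors are absorbed by the slack in the proofs, since every scale $Y$ is at least $\eta^m$. Real arithmetic is carried out to polynomially many bits. The gap between $r-1$ and $r$ in Lemma 3 keeps the certificates valid under this approximation.

The combined constraint in Lemma 7 is violated by $\Omega(\delta\eta^m)$. Thus every cut preserves a fixed ball around the point of Proposition 5, whose radius has polynomial bit length. The volume of the ellipsoid forces the rounding to succeed within polynomially many steps. A union bound over the polynomially many uses of Lemma 6 completes the proofs of both theorems.

## References

[ABS10] S. Arora, B. Barak, D. Steurer. Subexponential algorithms for Unique Games and related problems. FOCS 2010.

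[ALLS24] A. Anand, E. Lee, J. Li, T. Saranurak. Approximating small sparse cuts. arXiv:2403.08983.

[ARV09] S. Arora, S. Rao, U. Vazirani. Expander flows, geometric embeddings and graph partitioning. J. ACM, 2009.

[CMM06] E. Chlamtáč, K. Makarychev, Y. Makarychev. How to play Unique Games using embeddings. FOCS 2006.

[DKRSTZ22] S. Davies, J. Kulkarni, T. Rothvoss, S. Sandeep, J. Tarnawski, Y. Zhang. On the hardness of scheduling with non-uniform communication delays. SODA 2022.

[DKRTZ20] S. Davies, J. Kulkarni, T. Rothvoss, J. Tarnawski, Y. Zhang. Scheduling with communication delays via LP hierarchies and clustering. FOCS 2020.

[GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.

[GRT26] V. Guruswami, X. Ren, S. Tang. Inapproximability of unique-machine precedence scheduling for unit-length jobs. arXiv:2607.26590.

[KKOV07] R. Khandekar, S. Khot, L. Orecchia, N. Vishnoi. On a cut-matching game for the sparsest cut problem. Technical report, UC Berkeley, 2007.

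[KL12] T. C. Kwok, L. C. Lau. Finding small sparse cuts locally by random walk. arXiv:1204.4666.

[LPSVW22] Q. C. Liu, M. Purohit, Z. Svitkina, E. Vee, J. R. Wang. Scheduling with communication delay in near-linear time. STACS 2022; arXiv:2108.02770.

[LR02] R. Lepere, C. Rapine. An asymptotic $O(\ln\rho/\ln\ln\rho)$-approximation algorithm for the scheduling problem with duplication on large communication delay graphs. STACS 2002.

[MRSSV20] B. Maiti, R. Rajaraman, D. Stalfa, Z. Svitkina, A. Vijayaraghavan. Scheduling precedence-constrained jobs on related machines with communication delay. FOCS 2020.

[OT12] S. Oveis Gharan, L. Trevisan. Approximating the expansion profile and almost optimal local graph clustering. FOCS 2012.

[PY90] C. Papadimitriou, M. Yannakakis. Towards an architecture-independent analysis of parallel algorithms. SIAM J. Comput., 1990.

[Rot16] T. Rothvoss. Lecture notes on the ARV algorithm for sparsest cut. arXiv:1607.00854.

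[RT12] P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.

[Tod06] E. Todorov. Linearly-solvable Markov decision problems. NIPS 2006.

[Zin03] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
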